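\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oA}{\mathcal A}
\newcommand{\oD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\val}{\operatorname{val}}
\newcommand{\PS}{{\sf PSPACE}}
\newcommand{\MM}{{\sc Maker-Maker Domination Game}}

\title{The Maker-Maker domination game beyond forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maker-Maker domination game, two players compete to be the first to claim a dominating set of a graph. Duch\^ene, Dumas, Oijid, Parreau and R\'emila solved it in linear time on forests. We extend their theorem to all graphs in which every cycle contains two vertices adjacent to leaves, and we show that two cannot be replaced by one: the game is then \PS-complete, already for treewidth two. It is also \PS-complete on cacti, on block graphs and on cographs. The last case answers their open question.
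\end{abstract}

\section{Introduction}

In a positional game \cite{HJ,book}, two players take turns claiming vertices of a hypergraph. Under the {\em Maker-Maker} convention, the winner is whoever first owns a whole hyperedge. Under the {\em Maker-Breaker} convention, only one player has this aim, and the other one just obstructs. Taking the dominating sets of a graph as hyperedges gives the two domination games.

The Maker-Breaker domination game is \PS-complete in general, but it is polynomial on forests and cographs \cite{MB}. Whether the dominating player wins when moving second can also be decided in polynomial time on outerplanar graphs and block graphs \cite{partition}. Much less is known about the Maker-Maker game. Duch\^ene, Dumas, Oijid, Parreau and R\'emila \cite{forests} proved it \PS-complete on split and bipartite graphs, solved it on cycles and, as their main theorem, gave a linear time algorithm for forests. They left cographs open. We know of no later algorithm for a class larger than forests.

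In this paper we extend their theorem and locate the point where it breaks down. A {\em support vertex} is a vertex of degree at least two that is adjacent to a leaf. Let $\cG_j$ be the class of graphs in which every cycle contains at least $j$ support vertices. Each $\cG_j$ contains all forests. Moreover, every graph is an induced subgraph of a member of $\cG_2$, so this class has unbounded treewidth and clique-width.

\begin{theorem}\label{thm:main}
\MM\ can be solved in linear time on $\cG_j$ for $j\ge2$, and is \PS-complete on $\cG_j$ for $j\le 1$. Hardness holds even for connected graphs in which a single support vertex lies on all the cycles.
\end{theorem}

The hard instances become forests after one vertex is deleted. Thus no polynomial algorithm exists for treewidth two or for feedback vertex number one, unless ${\sf P}=\PS$. One could still hope to handle the classes above, where the Maker-Breaker game is easy. This fails for each of them.

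\begin{theorem}\label{thm:classes}
\MM\ is \PS-complete on
\begin{enumerate}
\item[(a)] connected graphs whose blocks are edges and triangles, and hence on cacti, outerplanar graphs and block graphs;
\item[(b)] cographs, and even trivially perfect graphs.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dicho}
Let $\mathcal C$ be a minor-closed class that is closed under gluing two graphs at a vertex. If $\mathcal C$ contains only forests, the game is solvable in linear time on $\mathcal C$. Otherwise it is \PS-complete on $\mathcal C$.
\end{corollary}

Indeed, in the second case $\mathcal C$ contains the triangle, and therefore all the graphs of Theorem~\ref{thm:classes}(a). We also prove that the game is \PS-complete for arbitrary {\em positions} on forests (Corollary~\ref{cor:positions}), and that so is the Maker-Breaker domination number of cographs (Corollary~\ref{cor:gamma}). The latter problem was raised by Gledel, Ir\v{s}i\v{c} and Klav\v{z}ar \cite{GIK}. Graphs with a bounded number of cycles, and in particular unicyclic graphs outside $\cG_2$, are not settled here.

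Our algorithm is a reduction to the characterization of \cite{forests}, which we use without reproving it. Our hardness proofs go through a scoring game close to Incidence. That game was introduced by Bagan {\em et al.} \cite{incidence}, who reduced Quantified Max 2-SAT to it, and it was proved hard on forests by Hilaire, Montfort and Oijid \cite{HMO}. We borrow from these works the use of decreasing weights to impose the order of the variables. Davies and Kutner \cite{fjords} turned an Incidence score into spare moves in the game Fjords, an idea that we also use. Cographs require a different, nested version of the scoring game.

Section~\ref{sec:prelim} gives the definitions, and Section~\ref{sec:linear} the linear time algorithm. Section~\ref{sec:score} studies the scoring game. Section~\ref{sec:hard} derives all the hardness results from it.

\section{Preliminaries}\label{sec:prelim}

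\subsection{Graphs}

Graphs are finite and simple, and $N[v]$ is the closed neighborhood of $v$. A {\em cherry center} is a support vertex adjacent to at least two leaves. Attaching a {\em tail} to a vertex $w$ means adding a path $wu\ell$, where $u$ and $\ell$ are new. Attaching a {\em triangle} to $w$ means adding two new vertices adjacent to $w$ and to each other. A graph is {\em trivially perfect} if its vertices can be arranged in a rooted forest so that two of them are adjacent exactly when one is an ancestor of the other. Such a graph has no induced path on four vertices, so it is a cograph.

\subsection{Positions and races}

We follow the notation of \cite{forests}. The players are Alice, who starts, and Bob. A {\em position} $P=(G,V_A,V_B)$ records the vertices claimed by each of them. We write $o(P,B)=\oA$ if, with Bob to move, Alice can force a moment at which her vertices dominate $G$ and his do not. Otherwise we write $o(P,B)=\oD$, and we order the outcomes by $\oD<\oA$. We abbreviate $o((G,\{v\},\emptyset),B)$ to $o(G;v)$, and we set $o(G)=\max_v o(G;v)$. The problem \MM\ asks whether $o(G)=\oA$. It belongs to \PS, as a play has at most $|V(G)|$ moves.

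A {\em race} consists of a set $X$ and of one family of subsets of $X$ for each player, whose members are called that player's {\em targets}. The players alternately claim elements of $X$. Alice wins if at some moment she has met all her targets and Bob has not met all of his.

A position is a race on the set $X$ of unclaimed vertices. The targets of a player are the sets $N[w]\cap X$, for the vertices $w$ that this player does not dominate yet. A target containing another target of the same player is redundant, and we delete such targets freely.

\subsection{Leaves}

We recall two facts from \cite[Sections 2.2 and 3.3]{forests}. Both hold in every graph.

\begin{lemma}[\cite{forests}]\label{lem:leaf}
Let $\ell$ be a leaf of $G$ and let $u$ be its neighbor.
\begin{enumerate}
\item[(a)] We have $o(G;\ell)\le o(G;u)$.
\item[(b)] If $\ell$ and $u$ are unclaimed in a position $P$ on $G$, then giving $u$ to Bob and $\ell$ to Alice does not change $o(P,B)$.
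\end{enumerate}
\end{lemma}

We call the operation in (b) an {\em exchange} at $u$. By (a), we never need to consider a first move on a leaf adjacent to a support vertex.

\section{Two support vertices on every cycle}\label{sec:linear}

This section proves the following theorem, which is the first half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:linear}
The outcome of a graph of $\cG_2$ can be computed in linear time.
\end{theorem}

Suppose that $G$ has an isolated edge $ab$, and that $G'=G-\{a,b\}$ is not empty. An exchange shows that $o(G;v)=o(G';v)$ for every vertex $v$ of $G'$. If Alice starts on $a$ or $b$, Bob can take the other one and let her start in $G'$. Hence $o(G)=o(G')$. Since Alice wins on a single edge, we may assume that $G\in\cG_2$ has no isolated edge.

Let $M$ be the set of support vertices. Let $S$, the {\em skeleton}, be the set of vertices that are neither leaves nor support vertices. For $w\in S$, let $d(w)$ be the number of neighbors of $w$ in $M$. As $G\in\cG_2$, the graph $G[S\cup\{v\}]$ is a forest for every $v\in M$. In particular, $v$ has at most one neighbor in each component of $G[S]$.

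\subsection{From the graph to a forest}

We define a forest $F$ by taking $G[S]$ and attaching $d(w)$ tails to each $w\in S$. For $v\in M$, we define a forest $F_v$ as follows. Take the subgraph of $G$ induced by $S$, $v$ and the leaves adjacent to $v$. Then attach one tail to $w$ for each edge $wu$ with $w\in S$ and $u\in M\setminus\{v\}$. Each of these forests can be built in linear time, and each vertex of $S$ keeps its degree.

\begin{lemma}\label{lem:split}
Let $v\in S\cup M$, and assume that no vertex other than $v$ is a cherry center. Then $o(G;v)=o(F;v)$ if $v\in S$, and $o(G;v)=o(F_v;v)$ if $v\in M$.
\end{lemma}

\begin{proof}
After Alice has claimed $v$, make an exchange at every vertex of $M\setminus\{v\}$ in $G$, and on every attached tail in the forest. We check that the two resulting positions are the same race.

In both, the unclaimed vertices are those of $S\setminus\{v\}$ and the leaves adjacent to $v$. The exchanged vertices are dominated by both players. In both positions, a vertex $w\in S$ is dominated by Alice exactly when $w\in N[v]$, and by Bob exactly when it has a neighbor in $M\setminus\{v\}$ in $G$. Its unclaimed neighbors are also the same. Each leaf adjacent to $v$ gives a singleton target to Bob.

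Only a vertex $v\in M$ may differ, since Bob may dominate it in $G$ and not in $F_v$. But the target given by $v$ contains one of these singletons, so it is redundant.
\end{proof}

Lemma~\ref{lem:split} leaves a different forest for each first move. To reach linear time, we need to test all of them at once.

\subsection{Favorable first moves}

We say that $G$ is {\em reduced} if it has no isolated vertex, no isolated edge and no cherry center. A vertex $c$ is {\em central} if $N[c]=S$. The next definition restates the favorable and weakly favorable components of \cite{forests} in terms of costs.

\begin{definition}\label{def:cost}
Let $C$ be a component of $G[S]$, and let $w\in C$ satisfy $d(w)\ge1$. Let $D_w$ be the set of vertices $x\in C$ with $d(x)\geq 1$, from which $w$ is removed if $d(w)=1$. The {\em cost} of $w$ is defined as follows.
\begin{enumerate}
\item Suppose that $C$ is a path $v_1\cdots v_n$ with $v_1=w$, and let $U=\{i<n: v_i\in D_w\}$. The cost is $0$ in each of these cases:
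\begin{itemize}
\item $n\le2$ and $U=\emptyset$;
\item $n=3$ and $|U|\le1$;
\item $n\ge4$ and $U\subseteq\{2,3,n-2\}$;
\item $n\ge9$ is odd and $U\subseteq\{2,5,n-2\}$.
\end{itemize}
The cost is $1$ if $n\in\{9,11\}$ and $\{3,5\}\subseteq U\subseteq\{2,3,5,n-2\}$.
\item Suppose that $C$ is a {\em fork}, that is, a star with at least three edges, each subdivided once, and that $w$ is a leaf of $C$. The cost is $1$ if every vertex of $D_w$ is the center of $C$, the neighbor of $w$ in $C$, or a leaf of $C$ other than $w$.
\item In all other cases, the cost is $2$.
\end{enumerate}
A support vertex is {\em good} if it has a neighbor in every component of $G[S]$ and the costs of its neighbors in $S$ sum to at most $1$.
\end{definition}

Note that costs depend only on $G[S]$ and on the function $d$.

\begin{theorem}[{\cite[Sections 5 and 6]{forests}}]\label{thm:source}
The outcome of a forest can be computed in linear time. Consider a reduced forest in which every component meets the skeleton. Alice wins on it if and only if it has a central vertex or a good support vertex. If it has no central vertex, every good support vertex is a winning first move.
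\end{theorem}

The same characterization holds on the whole of $\cG_2$.

\begin{theorem}\label{thm:char}
Let $G\in\cG_2$ be reduced. Then $o(G)=\oA$ if and only if $S=\emptyset$, or $G$ has a central vertex, or $G$ has a good support vertex.
\end{theorem}

\begin{proof}
If $S=\emptyset$, let Alice claim any support vertex. If there is a central vertex, let her claim it. In both cases, after the exchanges at all unclaimed support vertices, she dominates $G$ and Bob does not.

Assume from now on that $S\neq\emptyset$ and that there is no central vertex. Let $\mathcal T$ consist of $F$ and of the forests $F_v$ for which $v$ has a neighbor in $S$. Each member of $\mathcal T$ is reduced, has skeleton $S$, and has no component disjoint from $S$. It also has the same graph $G[S]$ and the same function $d$ as $G$. So it has the same costs and no central vertex.

If $v$ is good in $G$, it is good in $F_v$. Theorem~\ref{thm:source} and Lemma~\ref{lem:split} then give $o(G;v)=o(F_v;v)=\oA$.

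Conversely, let $v\in S\cup M$ be a winning first move in $G$. By Lemma~\ref{lem:split}, Alice wins on $F$ or on $F_v$. If $v\in M$ has no neighbor in $S$, then $F_v$ is $F$ together with an isolated edge, so she wins on $F$. In all cases she wins on a member of $\mathcal T$, which therefore has a good support vertex $u$. If $u=v$, then $v$ is good in $G$. Otherwise $u$ belongs to an attached tail, and has a single neighbor $w$ in $S$. Then $G[S]$ is connected and $w$ has cost at most $1$. Any neighbor of $w$ in $M$ has no other neighbor in $S$, so it is good in $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

We first treat the graphs that are not reduced. If there is an isolated vertex, Alice must start on it, or Bob takes it. If there is a cherry center $c$, she must start on $c$ or on one of its leaves, or Bob takes $c$ and then one of its leaves. By Lemma~\ref{lem:leaf}(a), she may as well start on $c$.

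Hence $o(G)=\oD$ if at least two vertices are isolated or cherry centers. If there is exactly one such vertex $v$, then $o(G)=o(G;v)$. The same first move is forced in the forest of Lemma~\ref{lem:split}. So $G$ has the same outcome as this forest, and Theorem~\ref{thm:source} applies.

Assume now that $G$ is reduced. We check the conditions of Theorem~\ref{thm:char}, the first two being immediate. All the costs in a component $C$ of $G[S]$ can be computed in time $O(|C|)$:
\begin{itemize}
\item If $C$ is a path, only its two ends need to be examined.
\item If $C$ is a fork, we list once the neighbors $x$ of the center with $d(x)\ge1$. A leaf $w$ has cost $1$ exactly when $d(w)=1$ and the list contains no vertex other than the neighbor of $w$.
\item All remaining costs are $2$.
\end{itemize}
Finally, for each $v\in M$, we count its neighbors in $S$ and add up their costs. As these neighbors lie in distinct components, this tells us whether $v$ is good, in time proportional to the degree of $v$. \qed

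\section{A scoring game}\label{sec:score}

A {\em board} is a nonempty set $I$ of {\em items}, of even size, together with a list $\cE$ of subsets of $I$. The list may contain repetitions and empty sets. Alice and Bob alternately claim items until none is left, and Alice starts. The {\em score} is the number of members of $\cE$ that contain no item of Alice. She minimizes it and Bob maximizes it. We denote its optimal value by $\val(\cE)$.

\begin{definition}
A board is {\em flat} if all its members have size one or two, and those of size two are pairwise distinct and form the edges of a forest. It is {\em nested} if the items can be divided into {\em roots} and {\em children}, each child having one root as its parent, so that every member is either a single root or a child with its parent. We also require that every item of a nested board lies in some member.
\end{definition}

The flat case of the next theorem is a variant of the hardness of Incidence on forests \cite{HMO}. We prove both cases together.

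\begin{theorem}\label{thm:score}
Given a board and an integer $0\le h\le|\cE|$, deciding whether $\val(\cE)\le h$ is \PS-hard, both for flat boards and for nested boards.
\end{theorem}

\subsection{The construction}

We use Quantified Max 2-SAT in the following form. We are given variables $x_1,\dots,x_n$ and clauses $C_j=\ell_{j,1}\vee\ell_{j,2}$ for $1\le j\le m$. The variables are set in order, by Alice for odd indices and by Bob for even ones. Let $f$ be the number of false clauses when Alice minimizes this number and Bob maximizes it. Deciding whether $f$ is at most a given integer is \PS-complete \cite{incidence}. The strict alternation is obtained by adding unused variables, and in the same way we assume that $n$ is even.

Let $T=2m(m+2)+1$. For each $i$ we create three {\em primary} items: the literals $x_i$ and $\bar x_i$, of weight $2(n-i)+2$, and an item $s_i$, of weight $2(n-i)+1$. For each primary item of weight $w$, we put $wT$ copies of its singleton in $\cE$.

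The other items are called {\em tokens}. For each $j\le m$ and $a\in\{1,2\}$, we do the following.
\begin{itemize}
\item For the flat board, we create a token $t_{j,a}$. We add $j$ copies of $\{t_{j,a}\}$ and one copy of $\{\ell_{j,a},t_{j,a}\}$.
\item For the nested board, we create two tokens $t_{j,a}$ and $t'_{j,a}$. We add $j+1$ copies of $\{\ell_{j,a},t_{j,a}\}$ and $j$ copies of $\{\bar\ell_{j,a},t'_{j,a}\}$.
\end{itemize}
The first board is flat, since each token lies in only one member of size two. The second is nested, with the primary items as roots. Both have polynomial size, and in both, fewer than $T$ members contain a token.

Let $w_1\ge\dots\ge w_{3n}$ be the primary weights, and let $W=w_2+w_4+\dots+w_{3n}$. The two literals of $x_i$ have ranks $3i-2$ and $3i-1$. Theorem~\ref{thm:score} follows from the next lemma.

\begin{lemma}\label{lem:value}
For both boards, $\val(\cE)=TW+\binom{m+1}{2}+f$.
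\end{lemma}

\subsection{Proof of Lemma~\ref{lem:value}}

We will use a simple fact several times. Consider a set of weighted items. A player who takes a heaviest available one at the $r$-th move of a game gets at least the $r$-th largest weight, because at most $r-1$ items are gone.

\paragraph{Regular positions.} Call a position {\em regular} if the claimed items are exactly the primary ones, each player owns one literal of each variable, and Bob's items have total weight $W$. It is then Alice's turn. Such a position defines an assignment, in which Alice's literals are true.

From a regular position, each token has a fixed value, namely the number of members that Bob completes by claiming it. The final score is $TW$ plus the sum of the values of his tokens. On both boards, exactly one token of index $(j,a)$ has positive value. This value is $j+1$ if $\ell_{j,a}$ is false, and $j$ otherwise.

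The values can thus be listed in non-increasing order as the two values of $C_m$, then those of $C_{m-1}$, and so on, followed by zeros. By the fact above, applied to each player, Bob obtains under optimal play exactly the sum of the values of even rank. He thus gets the smaller value of each clause, which is $j+1$ if $C_j$ is false and $j$ otherwise. Hence the score is
\begin{equation}\label{eq:regular}
TW+\tbinom{m+1}{2}+(\text{number of false clauses}).
\end{equation}

\paragraph{Alice's strategy.} She takes a heaviest available primary item as long as there is one. Suppose that, at move $3i-2$, the claimed items are exactly the primary items of index less than $i$, and that they define an assignment of $x_1,\dots,x_{i-1}$. Then she chooses between $x_i$ and $\bar x_i$ according to her optimal strategy for the formula.

At each odd move $r<3n$ she gets weight at least $w_r$. Suppose that one of these inequalities is strict, or that a primary item is still available at move $3n+1$. Then Bob ends with primary weight at most $W-1$, and the score is less than $TW$.

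Otherwise she gets exactly $w_r$ at each odd move $r<3n$. She therefore owns exactly one literal of each variable, and the position after move $3n$ is regular. Let $i$ be odd. At move $3i-2$ she takes a literal of $x_i$, so the $3i-3$ heavier items are gone, and they account for all the previous moves. Hence she sets $x_i$ according to her strategy. At most $f$ clauses are false, and \eqref{eq:regular} gives the upper bound.

\paragraph{Bob's strategy.} He plays in the same way, taking at move $3i-2$, for $i$ even, the literal that he wants to be false. At each even move $r\le3n$ he gets weight at least $w_r$. If one of these inequalities is strict, the score is at least $TW+T>TW+\binom{m+1}2+m$.

Otherwise he owns exactly one literal of each variable. At move $3n$ he takes $s_n$, the unique lightest primary item, so all the primary items are then claimed and the position is regular. As above, he has set each of his variables according to his strategy. At least $f$ clauses are false, and \eqref{eq:regular} gives the lower bound. \qed

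\section{Hardness results}\label{sec:hard}

All our reductions follow the same plan. Alice has only one reasonable first move $z$. After the exchanges, she must spend one move for each point scored by Bob on a board, while he needs a prescribed number of moves elsewhere.

\subsection{From scores to races}

\begin{definition}
Let $(I,\cF)$ be a board, and let $k,g\ge0$. The race $R(\cF,k,g)$ is played on the disjoint union of:
\begin{itemize}
\item the set $I$ and one more element $z'$;
\item a {\em spare pair} $Q_e$ for each member $e$ of the list $\cF$;
\item $k$ {\em counter pairs};
\item $g$ {\em guards}, each made of two triples $\{s,s_1,s_2\}$ and $\{t,t_1,t_2\}$.
\end{itemize}
Bob's targets are $\{z'\}$, the counter pairs and the triples. Alice's targets are the sets $e\cup Q_e$ and the triples. She may also have further targets, each containing both elements $s$ and $t$ of some guard. Bob moves first.
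\end{definition}

Each player needs two moves in every guard. The purpose of a guard is that Alice meets the further targets at no extra cost.

Given $\cE$, let $\cE^+$ be obtained by adding two copies of $\{i\}$ for each item $i$. Since Bob ends the scoring game with $|I|/2$ items, we have $\val(\cE^+)=\val(\cE)+|I|$.

\begin{lemma}\label{lem:race}
Let $(I,\cE)$ be a board.
\begin{enumerate}
\item[(a)] If $k<\val(\cE)$, then Alice does not win $R(\cE,k,g)$.
\item[(b)] If $k\ge\val(\cE)+|I|$, then Alice wins both $R(\cE,k,g)$ and $R(\cE^+,k,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Bob starts with $z'$. He answers each move in $I$ by a move in $I$, following an optimal strategy for the scoring game. This is possible because $|I|$ is even.

He answers each move outside $I$ by meeting one of his $k+2g$ remaining targets. If Alice has just played in a counter pair or in a guard where he has an unmet target, he plays there. As a result, when he plays in a counter pair she has at most one element in it, and when he plays in a guard she has at most two. So the move he needs is always available.

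Bob thus finishes as soon as Alice has made $k+2g$ moves outside $I$. At all times, at least $\val(\cE)$ members of $\cE$ contain none of her items. She therefore needs at least $\val(\cE)+2g>k+2g$ moves outside $I$.

(b) Alice applies the first possible rule of the following list.
\begin{enumerate}
\item If Bob has just played in a spare pair whose other element is unclaimed, claim that element.
\item If Bob has just played in a guard where she has made fewer than two moves, play in that guard.
\item Claim $z'$.
\item Claim an item.
\item Claim an element of $Q_e$, for an unmet target $e\cup Q_e$.
\item Play in a guard where she has made fewer than two moves.
\end{enumerate}
Her first move in a guard is $s$ or $t$, and her second is in the other triple. By Rule 2, Bob has at most one element of the guard at her first move and at most two at her second, so both moves exist. By Rule 1, he never owns a whole spare pair. Hence Alice eventually meets all her targets. If she gets $z'$, Bob can never finish, and she wins.

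Suppose that Bob gets $z'$. By Rule 3, no item has been claimed at that time. From then on, Alice is the first to claim an item, and she answers every item of Bob by an item while one remains. In Rule 4 she can therefore follow an optimal strategy for $(I,\cE)$. As usual, she gives Bob an imaginary item whenever he has not taken a new one, and she takes arbitrary items once the simulated game is over. When $I$ is exhausted, at most $\val(\cE)$ members of $\cE$ contain none of her items.

Consider the moment when Alice finishes. Let $a$ and $b$ be the numbers of items of Alice and Bob, and let $r$ be the number of uses of Rule 1. Rule 5 is used only once $I$ is exhausted, hence at most $\val(\cE)+2b$ times. So Alice has made at most
\[r+a+\val(\cE)+2b+2g\]
moves, and Bob has made as many as she has. His moves include $z'$, his $b$ items, and at least $r$ moves in spare pairs. The number of his moves in counter pairs and guards is thus at most
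\[a+b+\val(\cE)+2g-1\le |I|+\val(\cE)+2g-1<k+2g,\]
and he has not finished.
\end{proof}

\subsection{One support vertex on every cycle, and cacti}

We now prove the second half of Theorem~\ref{thm:main}, together with Theorem~\ref{thm:classes}(a). Let $(I,\cE)$ be a flat board, let $h$ be a threshold, and put $k=h+|I|\ge2$. If $\val(\cE)>h$, then $\val(\cE^+)>k$. Applying Lemma~\ref{lem:race}(b) to $\cE$ and Lemma~\ref{lem:race}(a) to $\cE^+$, we obtain for every $g$:
\begin{equation}\label{eq:flat}
\text{Alice wins } R(\cE^+,k,g)\iff\val(\cE)\le h.
\end{equation}

\paragraph{The graphs.} Let $H$ have as vertices the items and, for each member $e$ of $\cE^+$, a pair $Q_e=\{p_e,q_e\}$. The vertex $p_e$ is adjacent to $q_e$ and to the items of $e$. Since the board is flat, $H$ is a forest. Attach two tails to every vertex of $H$. Add a new vertex $z$, with a leaf $z'$ and $k$ attached triangles. We complete this graph in two ways.
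\begin{itemize}
\item In $G_1$, the vertex $z$ is joined to every item and to every $q_e$. We set $g=0$.
\item In $G_2$, each item and each $q_e$ receives a guard. For such a vertex $w$, this means that we attach a triangle $wst$ to $w$, a triangle $ss_1s_2$ to $s$, and a triangle $tt_1t_2$ to $t$. We then join $z$ to one support vertex in each other component. We let $g$ be the number of guards.
\end{itemize}
Both graphs are connected. The vertex $z$ is a support vertex and $G_1-z$ is a forest. Every block of $G_2$ is an edge or a triangle. By Theorem~\ref{thm:score}, it remains to prove the following lemma.

\begin{lemma}\label{lem:flatgraph}
For $G\in\{G_1,G_2\}$, we have $o(G)=\oA$ if and only if $\val(\cE)\le h$.
\end{lemma}

\begin{proof}
Suppose first that Alice starts on $z$, and make the exchanges on all the tails. Both players now dominate the tails, and Bob dominates $H$. Up to redundant sets, his targets are $\{z'\}$, the $k$ pairs of the triangles attached to $z$, and the triples of the guards.

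Alice has the target $e\cup Q_e$ for each vertex $p_e$, as well as the triples of the guards. In $G_1$, she already dominates the items and the vertices $q_e$. In $G_2$, each of these vertices gives her a target containing the elements $s$ and $t$ of its guard. The position is therefore $R(\cE^+,k,g)$, and \eqref{eq:flat} shows that $o(G;z)=\oA$ exactly when $\val(\cE)\le h$.

Suppose now that Alice starts on a vertex $v\ne z$ that is not a leaf. Make the exchanges at all support vertices other than $v$. Bob owns $z$, and he dominates $H$ because each vertex of $H$ has two tails. If $v$ is a support vertex, he next claims its leaf. He then has only the guards left to dominate. He does so in $2g$ moves as in Lemma~\ref{lem:race}(a), answering in the guard of $v$ first if $v$ lies in one.

When he finishes, Alice has made at most $2g+1$ moves apart from the exchanges, including $v$. But she needs $2g+k\ge2g+2$ moves in the guards and in the triangles attached to $z$. So $o(G;v)=\oD$.
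\end{proof}

The same construction shows that the theorem on forests depends on starting from the empty position.

\begin{corollary}\label{cor:positions}
Deciding whether $o(P,B)=\oA$, for an arbitrary position $P$ on a forest, is \PS-complete.
\end{corollary}

\begin{proof}
Start from $(G_1,\{z\},\emptyset)$. Replace each edge $zw$ with $w\neq z'$ by a tail attached to $w$, whose support vertex belongs to Alice and whose leaf belongs to Bob. The graph becomes a forest, and the race is unchanged up to a redundant target.
\end{proof}

\subsection{Cographs}

We finally prove Theorem~\ref{thm:classes}(b). Let $(I,\cE)$ be a nested board and let $h$ be a threshold. Put $N=|I|+1$. Let $\cF_0$ consist of $N$ copies of $\cE$, and let $K$ be the length of this list. Let $\cF$ be $\cF_0$ together with $K$ empty sets, so that $\val(\cF)=N\val(\cE)+K$. Put $k=Nh+K+|I|$.

If $\val(\cE)\le h$, then $k\ge\val(\cF)+|I|$. Otherwise $\val(\cF)\ge Nh+N+K>k$. Lemma~\ref{lem:race} thus gives
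\begin{equation}\label{eq:nested}
\text{Alice wins } R(\cF,k,0)\iff\val(\cE)\le h.
\end{equation}

\paragraph{The graph.} Let $H$ be obtained from $I$ by joining each child to its parent and by adding, for each member $e$ of $\cF_0$, a clique $Q_e$ on two new vertices, both adjacent to the items of $e$. The graph $G_3$ has three components:
\begin{itemize}
\item a vertex $z$, with a leaf $z'$ and $k$ attached triangles;
\item a vertex $y$, with a leaf $y'$ and $K$ attached triangles;
\item a vertex $u$, adjacent to a leaf $u'$ and to every vertex of $H$.
\end{itemize}
The graph $H$ is trivially perfect: in the rooted forest of the board, hang $Q_e$ as a chain below the lowest item of $e$. Hence $G_3$ is trivially perfect too. By Theorem~\ref{thm:score}, the next lemma completes the proof.

\begin{lemma}
We have $o(G_3)=\oA$ if and only if $\val(\cE)\le h$.
\end{lemma}

\begin{proof}
Each vertex of $Q_e$ has closed neighborhood $e\cup Q_e$ in $H$. Each item lies in some member $e$, and its closed neighborhood then contains $e\cup Q_e$. So a subset of $V(H)$ dominates $H$ exactly when it meets all the sets $e\cup Q_e$.

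Suppose that Alice starts on $z$, and make the exchanges at $y$ and $u$. Bob's targets are $\{z'\}$ and the $k$ pairs attached to $z$. Alice's targets are the sets $e\cup Q_e$ for $e$ in $\cF_0$, and the $K$ pairs attached to $y$. These last pairs act as the spare pairs of the empty members of $\cF$. The position is therefore $R(\cF,k,0)$, and \eqref{eq:nested} applies.

Suppose now that she starts on a vertex $v\ne z$ that is not a leaf. Make the exchanges at the vertices of $\{z,y,u\}\setminus\{v\}$. Alice now needs a vertex in each of the $k\ge K+2$ pairs attached to $z$. If $v\notin\{y,u\}$, Bob already dominates $G_3$ and she does not.

If $v\in\{y,u\}$, Bob claims the leaf of $v$. It then suffices for him to meet $K$ disjoint unclaimed pairs: those attached to $y$ if $v=y$, and the sets $Q_e$ if $v=u$. He does so in $K$ moves, answering in the same pair whenever Alice enters one that he has not met. He finishes before her, so $o(G_3;v)=\oD$.
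\end{proof}

In the Maker-Breaker game the players are called Dominator and Staller. The {\em Maker-Breaker domination number} $\gamma_{\rm MB}(G)$ is the least number of moves within which Dominator, playing first, can be sure to dominate $G$ \cite{GIK}.

\begin{corollary}\label{cor:gamma}
Given a trivially perfect graph $G$ and an integer $p$, deciding whether $\gamma_{\rm MB}(G)\le p$ is \PS-complete.
\end{corollary}

\begin{proof}
Membership in \PS\ is clear. Let $H'$ be the graph $H$ above with each clique $Q_e$ enlarged to $|I|+2$ vertices. It is still trivially perfect, and dominating it still means meeting every set $e\cup Q_e$.

If Staller follows Bob's optimal strategy on the items, at least $N\val(\cE)$ members of $\cF_0$ contain no item of Dominator. She needs a separate move for each of them.

Conversely, Dominator can first claim items until none is left, following Alice's optimal strategy. This takes at most $|I|$ moves, and leaves at most $N\val(\cE)$ sets unmet. At her next turn, every $Q_e$ still has two unclaimed vertices. She then meets one new set with each move, answering in the same clique when Staller plays in an unmet one.

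Hence $N\val(\cE)\le\gamma_{\rm MB}(H')\le N\val(\cE)+|I|$. As $N>|I|$, we have $\gamma_{\rm MB}(H')\le Nh+|I|$ if and only if $\val(\cE)\le h$.
\end{proof}

\end{document}
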